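\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\CP}{\mathrm{C}^*_\lambda(P)}
\newcommand{\TX}{\mathcal{T}_\lambda(X)}
\newcommand{\al}{\alpha}
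\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\nor}[1]{\left\Vert #1\right\Vert}
\newcommand{\sca}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Nuclearity and exactness for product systems]{On nuclearity and exactness of C*-algebras of product systems over monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46L05, 46L06, 46L08, 46L55}
\thanks{{\it Key words and phrases:} Product systems, nuclear and exact C*-algebras, finitely aligned monoids.}

\begin{abstract}
Let $P$ be a finitely aligned left cancellative monoid whose reduced C*-algebra is nuclear. We show that a $*$-homomorphism on the Toeplitz algebra of a compactly aligned product system over $P$ is nuclear if and only if it is nuclear on the coefficient algebra. This characterizes nuclearity and exactness of all quotients of the Toeplitz algebra. The hypotheses are optimal: over a countable left cancellative monoid, nuclearity passes from the coefficients to the Toeplitz (or Cuntz-Nica-Pimsner) algebra of every proper product system if and only if the monoid is finitely aligned and its reduced C*-algebra is nuclear. The analogous equivalence for exactness holds for cancellative monoids, and fails without right cancellation.
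\end{abstract}

\maketitle

\section*{Introduction}

Katsura \cite{Kat04} proved that the Toeplitz algebra of a C*-correspondence is exact or nuclear precisely when the coefficient algebra $A$ is, and that the Cuntz-Pimsner algebra is nuclear precisely when $A$ embeds in it by a nuclear map. Kakariadis \cite{Kak14} took up the multivariable problem for actions $\al$ of $\bZ_+^n$ by endomorphisms. He showed that the Toeplitz-Nica-Pimsner algebra $\mathcal{NT}(A,\al)$ is exact (resp.\ nuclear) if and only if $A$ is. For the Cuntz-Nica-Pimsner algebra $\mathcal{NO}(A,\al)$ he obtained the same criterion for exactness, and a criterion for nuclearity through an automorphic dilation. Our aim is to determine the monoids over which results of this kind are true.

The natural setting is that of product systems. Compactly aligned systems over $\bZ_+^n$ were settled in \cite{Kak19}. Kakariadis, Katsoulis, Laca and Li \cite{KKLL21} treated right LCM submonoids of groups that have a controlled map into an amenable group. Rennie, Robertson and Sims \cite{RRS15} proved nuclearity of the Toeplitz algebra over quasi-lattice orders when $A$ is nuclear and an associated groupoid is amenable, and Hossain and Sundar \cite{HS25,HS26} used groupoids for classes of Ore monoids. Katsoulis, Laca and Sehnem \cite{KLS24} went beyond right LCM monoids under conditions on the fibres that hold in particular for many systems of full Hilbert bimodules.

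The closest work is that of Kakariadis and Paraskevas \cite{KP26}. For compactly aligned systems they show that the Toeplitz algebra is exact if and only if $A$ is, when $P$ is a finitely aligned submonoid of an exact group. They obtain the nuclear embedding criterion for injective equivariant Fock covariant representations, when $P$ lies in an amenable group and is \emph{strongly} finitely aligned. The latter asks that the intersection of two principal right ideals be a finite \emph{disjoint} union of principal ones, and it excludes for instance $\{0,2,3,\dots\} \subseteq \bZ_+$. They also give a non-exact Toeplitz algebra over $\bZ_+^2$ with $A = \bC$, in the absence of compact alignment. Their Question 1 asks under which conditions on $P$ and on the system these properties are inherited from $A$.

We use neither an ambient group nor a gauge action. Instead we show that a covariant representation is approximately contained in the Fock representation induced from its restriction to $A$, by operators that respect the commutant. For $P=\bZ_+$ these operators come from the familiar Fej\'er weights on the levels of the Fock space. In general we extract almost invariant measures from the reduced C*-algebra $\CP$, by the type of argument used by Ozawa \cite{Oza00} and Anantharaman-Delaroche \cite{Ana02} and, in the exact case, by a theorem of Nishikawa \cite{Nis24}. The main step is to move these measures onto the left divisors of each point.

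\subsection*{Main results}

Let $P$ be a finitely aligned left cancellative monoid, let $X$ be a compactly aligned product system over $P$ with coefficients in $A$, and let $\TX$ be its Toeplitz algebra on the Fock space. Suppose that $\CP$ is nuclear. We show that every covariant representation of $X$ factors through $\TX$ (Theorem \ref{T:fock}), and that
\[
\pi \colon \TX \to B \text{ is nuclear} \iff \pi|_A \colon A \to B \text{ is nuclear}
\]
for every $*$-homomorphism $\pi$ (Theorem \ref{T:main}). Consequently a quotient of $\TX$ is nuclear if and only if the canonical map from $A$ into it is nuclear, and it is exact if and only if the image of $A$ is exact (Theorem \ref{T:quot}). If $P$ is cancellative and $\CP$ is merely exact, then $\TX$ is exact if and only if $A$ is exact (Theorem \ref{T:exact}).

The algebra $\CP$ is nuclear (resp.\ exact) when $P$ lies in an amenable (resp.\ exact) group; see \cite{CELY17,KP26}. Thus we remove strong finite alignment, injectivity, equivariance and the embedding in a group from the nuclearity theorem for compactly aligned systems of \cite{KP26}, and the embedding in a group from the corresponding exactness theorem.

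In the last section we prove that these hypotheses are optimal. For countable $P$, the Toeplitz algebras of all proper systems with nuclear coefficients are nuclear if and only if $P$ is finitely aligned and $\CP$ is nuclear (Theorem \ref{T:char}). The same equivalence holds for the Cuntz-Nica-Pimsner algebras, and for exactness when $P$ is cancellative. For cancellative $P$ the counterexamples are unital C*-dynamical systems with type I coefficients. In particular the theorems of \cite{Kak14} fail over a submonoid of $\bZ_+^2$. We also identify the monoids over which compact alignment can be omitted (Theorem \ref{T:all}).

Two cases are not settled here. We prove the necessity of finite alignment only for countable monoids. Moreover, without right cancellation exactness of $\CP$ is not sufficient (Example \ref{E:left}), and we do not identify the condition that replaces it.

\section{Preliminaries}

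\subsection{Notation}

Throughout, $P$ is a left cancellative monoid with identity $e$. We say that $a$ \emph{divides} $q$ if $q \in aP$. A \emph{right ideal} is a possibly empty set $y \subseteq P$ with $yP \subseteq y$. It is \emph{finitely generated} if $y = RP$ for a finite set $R$. The monoid is \emph{finitely aligned} if $pP \cap qP$ is finitely generated for all $p,q \in P$. In this case the finitely generated right ideals are closed under intersections, and under $y \mapsto sy$ and $y \mapsto s^{-1}y := \{q \mid sq \in y\}$.

Let $I_l(P)$ be the inverse monoid of partial bijections of $P$ generated by the maps $q \mapsto sq$, which we denote simply by $s$. For $h \in I_l(P)$ the domain $\dom h$ is a right ideal, and $h(pr) = h(p)r$ for $p \in \dom h$. We write $h(Y) := h(Y \cap \dom h)$ for $Y \subseteq P$. This is a right ideal if $Y$ is, and so is
\[
\Eq(h,h') := \{p \in \dom h \cap \dom h' \mid h(p) = h'(p)\}.
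\]
Each $h$ defines a partial isometry $v_h$ on $\ell^2(P)$, and $\CP$ is the closed linear span of the $v_h$.

For $f \in \ell^\infty(P)$ we put $f^s(q) := f(sq)$. We write $\Z$ for the linear span of the characteristic functions $1_y$ of \emph{all} right ideals. It is a unital $*$-algebra and a directed union of finite-dimensional C*-algebras. It is invariant under composition with elements of $I_l(P)$, where composites are extended by zero. Square brackets denote closed linear spans.

\subsection{The Toeplitz algebra and its quotients}

A \emph{product system} $X$ over $P$ is a family $(X_p)_{p \in P}$ of C*-correspondences over $A = X_e$, with an associative multiplication that extends the module actions and induces unitaries $X_p \otimes_A X_q \to X_{pq}$. In particular the left actions are non-degenerate (but see Remark \ref{R:deg}). It is \emph{proper} if the left actions are by compact operators. For $r = ps$ let $\iota_p^r \colon \L(X_p) \to \L(X_r)$ be the map $k \mapsto k \otimes 1$.

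\begin{definition}
We call $X$ \emph{compactly aligned} if for all $p,q \in P$ there is a finite set $R$ such that $pP \cap qP = RP$ and
\[
\iota_p^r(\K(X_p)) \, \iota_q^r(\K(X_q)) \subseteq \K(X_r) \quad \text{for all } r \in R.
\]
\end{definition}

This is the condition of \cite{Fow02,KL17} for right LCM monoids; compare \cite{KP26} for the finitely aligned case. Proper systems over finitely aligned monoids are compactly aligned.

The \emph{Toeplitz algebra} $\TX$ is generated by the left multiplication operators $\la(\xi)$, $\xi \in X_p$, on $\F X = \bigoplus_{q \in P} X_q$. We identify $A$ with $\la(A)$, and note that it contains an approximate identity for $\TX$. We write $\O(X)$ for the C*-envelope of the non-selfadjoint algebra generated by $\la(X)$. We will only use that $\O(X)$ is a quotient of $\TX$ that is faithful on $A$. For submonoids of groups it is the reduced covariance algebra \cite{Seh22}.

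A \emph{unital C*-dynamical system} consists of unital $*$-endomorphisms $\al_s$ of $A$ with $\al_e = \mathrm{id}$ and $\al_{ss'} = \al_{s'}\al_s$. It defines a proper product system: $X_s = A$ with left action $\al_s$, and $x \cdot x' = \al_{s'}(x)x'$ for $x \in X_s$, $x' \in X_{s'}$. For $P = \bZ_+^n$ we get $\TX = \mathcal{NT}(A,\al)$ and $\O(X) = \mathcal{NO}(A,\al)$ \cite{DFK14}.

A \emph{word} is a product $w$ of operators $\la(\xi)$ and $\la(\xi)^*$ with $\xi \in X_s$, for various $s$. Let $h_w \in I_l(P)$ be the corresponding product of the maps $s$ and $s^{-1}$. Then $w$ vanishes on $X_r$ for $r \notin \dom h_w$, while
\begin{equation}\label{eq:word}
wX_r \subseteq X_{h_w(r)} \quad \text{and} \quad w|_{X_{rs}} = w|_{X_r} \otimes 1 \qquad (r \in \dom h_w,\ s \in P).
\end{equation}

\subsection{Covariant representations}

A \emph{representation} $t$ of $X$ on $H$ consists of linear maps $t_p \colon X_p \to \B(H)$, with $t_e$ a non-degenerate $*$-homomorphism, such that $t_p(\xi)t_q(\eta) = t_{pq}(\xi\eta)$ and $t_p(\xi)^*t_p(\xi') = t_e(\sca{\xi,\xi'})$. We usually drop the subscripts, and write $t^{(p)}$ for the induced representation of $\K(X_p)$. Consider the isometries and projections
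\[
U_p \colon X_p \otimes_A H \to H \colon \xi \otimes \zeta \mapsto t(\xi)\zeta, \qquad Q_p := U_pU_p^*.
\]
Then $Q_e = 1$, $Q_{ps} \leq Q_p$, and $Q_p$ is the strong limit of $t^{(p)}(k)$ as $k$ runs through an approximate identity. For a right ideal $y$ we set $Q_y := \bigvee_{p \in y} Q_p$.

The \emph{induced Fock representation} is $\wh t(\xi) := \la(\xi) \otimes 1$ on the space $\wh H := \F X \otimes_A H = \bigoplus_{a \in P} X_a \otimes_A H$. It factors through $\TX$, and
\begin{equation}\label{eq:U}
U_{sb} \, \wh t(\xi) = t(\xi) U_b \quad \text{on } X_b \otimes_A H \qquad (\xi \in X_s).
\end{equation}

\begin{definition}
A representation $t$ is \emph{covariant} if $Q_pQ_q = Q_{pP \cap qP}$ for all $p,q \in P$.
\end{definition}

This combines the spatial form of Nica covariance in \cite{Fow02} with the join relation of Spielberg \cite{Spi20}.

\begin{lemma}\label{L:cov}
Let $X$ be compactly aligned and let $\pi$ be a non-degenerate representation of $\TX$. Then $t = \pi\la$ is covariant.
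\end{lemma}

\begin{proof}
Fix $p,q$ and let $R = \{r_1,\dots,r_n\}$ be given by compact alignment. Let $z = \la^{(p)}(k)\la^{(q)}(k')$ and $\eps > 0$. Since $z|_{X_{r_i}}$ is compact, there are positive contractions $k_i \in \K(X_{r_i})$ with $\Vert z|_{X_{r_i}}(1-k_i)\Vert \leq \eps$. The operator
\[
z' = z\,(1 - \la^{(r_1)}(k_1)) \cdots (1 - \la^{(r_n)}(k_n))
\]
preserves every $X_r$, and vanishes there unless $r \in RP$. If $i$ is the first index with $r \in r_iP$, then the brackets before the $i$-th act as the identity on $X_r$, and $z|_{X_r} = \iota_{r_i}^r(z|_{X_{r_i}})$. Hence $\nor{z'} \leq \eps$.

Now $\pi(z')$ and $\pi(z)$ agree on the kernel of $Q_{RP} = \bigvee_i Q_{r_i}$. Thus $\pi(z)(1 - Q_{RP}) = 0$. Approximate identities give $Q_pQ_q = Q_pQ_qQ_{RP}$, and this equals $Q_{RP}$ because $Q_{RP} \leq Q_p \wedge Q_q$.
\end{proof}

When $P$ lies in a group, $z'$ belongs to the fixed point algebra of the gauge coaction. So the same proof shows that the Fock covariant representations of \cite{KP26} are covariant.

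\begin{lemma}\label{L:rho}
Let $t$ be covariant. Then $1_y \mapsto Q_y$ extends to a unital $*$-homomorphism $\rho \colon \Z \to \ca(t)''$, and
\begin{equation}\label{eq:rho}
\rho(1_{sP}) = Q_s, \qquad \rho(f)t(\xi) = t(\xi)\rho(f^s) \qquad (s \in P,\ \xi \in X_s).
\end{equation}
\end{lemma}

\begin{proof}
By covariance the $Q_p$ commute, and $Q_{y \cap y'} = Q_yQ_{y'}$. Also $Q_{y \cup y'} = Q_y \vee Q_{y'}$. Therefore, if an atom $\bigcap_{i \in I} y_i \setminus \bigcup_{j \notin I} y_j$ of a finite family of right ideals is empty, then $\prod_{i \in I} Q_{y_i} \prod_{j \notin I}(1 - Q_{y_j}) = 0$. So $\rho$ is a well defined $*$-homomorphism.

The projection $Q_y$ commutes with $t(A)$, and $U_s(1 \otimes Q_y)U_s^*$ is the projection onto $[t(X_s)Q_yH] = Q_{sy}H$. Hence $Q_{sy}t(\xi) = t(\xi)Q_y$. Since $y \cap sP = s(s^{-1}y)$, we get $Q_yt(\xi) = Q_{y \cap sP}\,t(\xi) = t(\xi)Q_{s^{-1}y}$.
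\end{proof}

\subsection{Exactness and nuclearity}

We use the following facts from \cite{BO08}. A $*$-homomorphism $\pi \colon C \to B$ is nuclear if and only if $\pi \otimes \mathrm{id} \colon C \odot D \to B \otimes_{\max} D$ is continuous for the minimal norm, for every unital C*-algebra $D$ \cite[Corollary 3.8.8]{BO08}. A C*-algebra $C \subseteq \B(K)$ is exact if and only if the inclusion is nuclear, and then every completely positive contraction $C \to \B(K')$ is nuclear. Exactness passes to subalgebras and quotients, and nuclearity passes to quotients and extensions. Finally $C$ is nuclear if and only if $C^{**}$ is injective.

\begin{lemma}\label{L:onto}
If $\pi \colon C \to B$ is a surjective nuclear $*$-homomorphism, then $B$ is nuclear.
\end{lemma}

\begin{proof}
Let $B \subseteq \B(H)$ be the universal representation. The product map $C \odot B' \to \B(H)$ is continuous for the minimal norm. By \cite[Proposition 3.6.5]{BO08} the identity of $B'$ extends to a completely positive contraction $\B(H) \to \pi(C)' = B'$. Thus $B'$ is injective, and hence so is $B'' = B^{**}$.
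\end{proof}

\begin{lemma}\label{L:tensor}
Let $X$ be compactly aligned, let $\pi \colon \TX \to B$ be a $*$-homomorphism with $\pi|_A$ nuclear, and let $D$ be a unital C*-algebra. Then there are a representation $t$ of $\TX$ on a space $H$, with $t\la$ covariant, and a commuting unital representation of $D$, such that
\[
\Big\Vert \sum_j \pi(z_j) \otimes d_j \Big\Vert_{\max} = \Big\Vert \sum_j t(z_j)d_j \Big\Vert, \qquad
\Big\Vert \sum_j \wh t(z_j)(1 \otimes d_j) \Big\Vert \leq \Big\Vert \sum_j z_j \otimes d_j \Big\Vert_{\min}
\]
for all $\sum_j z_j \otimes d_j \in \TX \odot D$. The first norm is that of $B \otimes_{\max} D$.
\end{lemma}

\begin{proof}
Represent $B \otimes_{\max} D$ faithfully and non-degenerately, and restrict to the essential subspace $H$ of $\pi(\TX)$. This gives the equality, and covariance follows from Lemma \ref{L:cov}. As $\pi|_A$ is nuclear, $A \otimes_{\min} D$ acts on $H$. The exterior tensor product $\F X \otimes D$ is a Hilbert $A \otimes_{\min} D$-module on which $\L(\F X) \otimes_{\min} D$ acts \cite[Chapter 4]{Lan95}. The inequality follows from the unitary
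\[
(\F X \otimes D) \otimes_{A \otimes_{\min} D} H \to \wh H \colon (\eta \otimes d) \otimes \zeta \mapsto \eta \otimes d\zeta. \qedhere
\]
\end{proof}

\section{Approximate intertwiners}

\subsection{Almost invariant measures}

For a finite set $E \subseteq I_l(P)$ we write
\[
E(p,q) := \{h \in E \mid h(p) = q\}.
\]

\begin{proposition}\label{P:mu}
Suppose that $\CP$ is exact, and let $S \subseteq P$ be finite and $\eps > 0$. Then there are a finite set $E \subseteq I_l(P)$ and positive measures $\mu_q \in \ell^1(P)$, $q \in P$, of mass in $[1-\eps,1]$, such that $\mu_q(p) = 0$ whenever $E(p,q) = \emptyset$, and
\[
\nor{\mu_{sq} - \mu_q}_1 \leq \eps \qquad (s \in S,\ q \in P).
\]
Moreover:
\begin{enumerate}[\upshape(i)]
\item the $\mu_q$ can be chosen to have mass $1$;
\item if $\CP$ is nuclear, they can instead be chosen of the form $\mu_q(p) = m(E(p,q))$ for a function $m$ on the subsets of $E$.
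\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem A]{Nis24}, a set of partial bijections generates an exact C*-algebra if and only if the coarse structure that it generates has property A. So the bounded degree graph on $P$ with edges $\{q,sq\}$, $s \in S$, has property A. That is, there are $N$ and probability measures $\mu_q$ supported in the $N$-ball around $q$, which differ by at most $\eps$ along every edge. Taking for $E$ the products of at most $N$ elements of $S \cup S^{-1}$ gives item (i).

For item (ii) fix a small $\de > 0$. Choose unital completely positive maps $\phi \colon \CP \to M_n$ and $\psi \colon M_n \to \CP$ with $\nor{\psi\phi(v_s) - v_s} \leq \de$ for $s \in S$. The matrix $[\psi(e_{ij})]$ is positive, so $\psi(e_{ij}) = \sum_{k=1}^n c_{ki}^*c_{kj}$ with $c_{kj} \in \CP$. Then
\[
V_0 \colon \ell^2(P) \to \bC^n \otimes \bC^n \otimes \ell^2(P) \colon \zeta \mapsto \sum_{j,k} e_j \otimes e_k \otimes c_{kj}\zeta
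\]
is an isometry with $V_0^*(x \otimes 1 \otimes 1)V_0 = \psi(x)$. Choose a contraction $V$ of the same form with $\nor{V - V_0} \leq \de$, whose entries are finite sums $\sum_{h \in E} \gamma_{kj}(h) v_h^*$ with scalar coefficients. Let $\mu_q(p)$ be the squared norm of the $\de_p$-component of $V\de_q$, so that
\[
\mu_q(p) = \sum_{j,k} \Big| \sum_{h \in E(p,q)} \gamma_{kj}(h) \Big|^2.
\]
This has the required form, and the mass of $\mu_q$ lies in $[(1-\de)^2,1]$. For $s \in S$ the Cauchy-Schwarz inequality in each component gives
\[
\sum_p \mu_q(p)^{1/2}\mu_{sq}(p)^{1/2} \geq |\sca{(\phi(v_s) \otimes 1 \otimes 1)V\de_q, V\de_{sq}}| \geq 1 - 3\de.
\]
Hence $\nor{\mu_{sq} - \mu_q}_1 \leq 2\Vert \mu_{sq}^{1/2} - \mu_q^{1/2}\Vert_2 \leq 2\sqrt{6\de}$.
\end{proof}

\subsection{Measures on divisors}

Let $\Y$ be a finite family of right ideals. The \emph{type} of $p \in P$ is the set $\{y \in \Y \mid p \in y\}$. Fix a total order on $P$. For a finite set $L \subseteq P$, let $\kappa_L(p)$ be the first element of $L$ that divides $p$ and has the same type as $p$. Let $N_L$ be the set of those $p$ for which there is no such element. The characteristic functions of $N_L$ and of the fibres $\kappa_L^{-1}(l)$ belong to $\Z$.

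\begin{lemma}\label{L:select}
\begin{enumerate}[\upshape(i)]
\item If $P$ is finitely aligned and the ideals in $\Y$ are finitely generated, then $N_L = \emptyset$ for some $L$.
\item If $t$ is covariant and $h \in I_l(P)$, then $\rho(1_{h(N_L)}) \to 0$ strongly as $L$ increases to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item (i), let $L$ contain a finite generating set for the intersection of each subfamily of $\Y$, the empty intersection being $P$. Every $p$ is divisible by a generator $l$ of the intersection of the ideals in its type. An ideal that contains $l$ contains $p$, so $l$ and $p$ have the same type.

For item (ii), let $\theta$ be the set of all points of a given type. Then $N_L \cap \theta \subseteq \theta P \setminus (\theta \cap L)P$. Since $h$ is injective,
\[
0 \leq \rho(1_{h(N_L)}) \leq \sum_\theta \big( Q_{h(\theta P)} - Q_{h((\theta \cap L)P)} \big).
\]
The ideals $h((\theta \cap L)P)$ increase to $h(\theta P)$. So each of the finitely many summands tends to zero strongly, by the definition of $Q_y$.
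\end{proof}

\begin{definition}
An \emph{$(S,\eps)$-system} is a family $(f_a)_{a \in P}$ of non-negative functions on $P$, only finitely many of them non-zero, such that $f_a$ vanishes off $aP$, $\sum_a f_a \leq 1$, and the measures $\nu_q := \sum_a f_a(q)\de_a$ satisfy
\[
\nor{\nu_{sq} - s\nu_q}_1 \leq \eps \qquad (s \in S,\ q \in P).
\]
Here $s\nu_q$ is the image of $\nu_q$ under $a \mapsto sa$.
\end{definition}

\begin{proposition}\label{P:nu}
Let $S \subseteq P$ be finite and $\eps > 0$.
\begin{enumerate}[\upshape(i)]
\item If $P$ is cancellative and finitely aligned, and $\CP$ is exact, then there is an $(S,\eps)$-system with $\sum_a f_a = 1$.
\item If $\CP$ is nuclear, $t$ is a covariant representation on $H$, and $\Omega \subseteq H$ is a finite set of unit vectors, then there is an $(S,\eps)$-system in $\Z$ with $\sca{\rho(\sum_a f_a)\zeta,\zeta} \geq 1 - 2\eps$ for all $\zeta \in \Omega$.
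\end{enumerate}
\end{proposition}

\begin{proof}
Take $E$ and $\mu$ from the corresponding item of Proposition \ref{P:mu}. Put $E' = E \cup SE$ and $\Y = \{\Eq(h,h') \mid h,h' \in E'\}$, and fix a finite set $L$. For $p \notin N_L$ and $E'(p,q) \neq \emptyset$ define
\[
a(p,q) := h(\kappa_L(p)), \quad \text{where } h \in E'(p,q).
\]
If $h,h' \in E'(p,q)$ then $p \in \Eq(h,h')$, and hence $\kappa_L(p) \in \Eq(h,h')$. So $a(p,q)$ is defined and does not depend on $h$. It divides $q$, because $\kappa_L(p)$ divides $p$. Furthermore, if $h \in E(p,q)$ and $s \in S$, then $sh \in E'(p,sq)$, and so $a(p,sq) = s\,a(p,q)$. Set
\[
\nu_q := \sum_{p \notin N_L} \mu_q(p)\,\de_{a(p,q)}, \qquad f_a(q) := \nu_q(a).
\]
All the $\nu_q$ are supported in the finite set $\bigcup_{h \in E} h(L)$. The measures $\nu_{sq}$ and $s\nu_q$ are the images of the restrictions of $\mu_{sq}$ and $\mu_q$ to $P \setminus N_L$ under the \emph{same} map $p \mapsto a(p,sq)$. Therefore $\nor{\nu_{sq} - s\nu_q}_1 \leq \eps$, and $(f_a)$ is an $(S,\eps)$-system.

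In item (i), the ideal $\dom h \cap \dom h'$ has a finite generating set $R$. By right cancellation $h(rs) = h'(rs)$ implies $h(r) = h'(r)$ for $r \in R$, so $\Eq(h,h')$ is generated by a subset of $R$. By Lemma \ref{L:select} we may take $N_L = \emptyset$, and then $\sum_a f_a = 1$.

In item (ii), choose $h_I \in I$ for every non-empty $I \subseteq E$. The points $p$ with $E(p,q) \neq \emptyset$ correspond bijectively to the sets $I$ for which $q$ belongs to
\[
Y_I := \bigcap_{h \in I} \Eq(h^{-1},h_I^{-1}) \setminus \bigcup_{h \in E \setminus I} \Eq(h^{-1},h_I^{-1}),
\]
by $I = E(p,q)$ and $p = h_I^{-1}(q)$. Hence
\[
f_a = \sum_{I} m(I) \, 1_{Y_I} \sum_{l \in L,\ h_I(l) = a} 1_{h_I(\kappa_L^{-1}(l))} \in \Z.
\]
If $\mu_q(N_L) > 0$ then $q \in h(N_L)$ for some $h \in E$. Thus
\[
\sum_a f_a \geq 1 - \eps - \sum_{h \in E} 1_{h(N_L)},
\]
and Lemma \ref{L:select} completes the proof for $L$ large.
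\end{proof}

\subsection{The intertwiners}

\begin{proposition}\label{P:W}
Let $t$ be a representation of $X$ on $H$. Let $\rho$ be a unital representation of $\Z$ (resp.\ of $\ell^\infty(P)$) on $H$ that satisfies \eqref{eq:rho}, and let $(f_a)$ be an $(S,\eps)$-system in that algebra. Define
\[
W \colon H \to \wh H \colon \zeta \mapsto \big( U_a^* \rho(f_a^{1/2})\zeta \big)_{a \in P}.
\]
Then $W^*W = \rho(\sum_a f_a)$, and for $s \in S$ and $\xi \in X_s$ we have
\[
\Vert Wt(\xi) - \wh t(\xi)W \Vert \leq \sqrt\eps \nor\xi, \qquad \Vert Wt(\xi)^* - \wh t(\xi)^*W \Vert \leq \sqrt\eps \nor\xi.
\]
\end{proposition}

\begin{proof}
Write $g_a = f_a^{1/2}$. As $g_a$ vanishes off $aP$ we have $\rho(g_a) = Q_a\rho(g_a)$, which gives the formula for $W^*W$. Since $|\sqrt x - \sqrt{x'}|^2 \leq |x - x'|$, we have the pointwise inequality
\begin{equation}\label{eq:g}
\sum_{b \in P} |g_{sb}^s - g_b|^2 + \sum_{a \notin sP} |g_a^s|^2 \leq \eps.
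\end{equation}
The function $g_{sb}^s$ vanishes off $bP$, and $U_{sb}^*t(\xi)Q_b = \wh t(\xi)U_b^*$ by \eqref{eq:U}. Hence by \eqref{eq:rho} the components of $(Wt(\xi) - \wh t(\xi)W)\zeta$ are
\[
\wh t(\xi)U_b^*\rho(g_{sb}^s - g_b)\zeta \ \text{ at } sb, \qquad U_a^*t(\xi)\rho(g_a^s)\zeta \ \text{ at } a \notin sP.
\]
By \eqref{eq:g} their squared norms add up to at most $\eps\nor\xi^2\nor\zeta^2$.

Taking adjoints gives $\wh t(\xi)^*U_{sb}^* = U_b^*t(\xi)^*$ and $t(\xi)^*\rho(f) = \rho(f^s)t(\xi)^*$. So the component of $(Wt(\xi)^* - \wh t(\xi)^*W)\zeta$ at $b$ is $U_b^*\rho(g_b - g_{sb}^s)t(\xi)^*\zeta$, and \eqref{eq:g} applies again.
\end{proof}

\section{Nuclearity and exactness}

\subsection{Nuclearity}

Our first theorem needs no alignment hypothesis. For a $*$-polynomial $z$ in the elements of $X$, we write $t(z)$ for its value in a representation $t$.

\begin{theorem}\label{T:fock}
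Let $P$ be a left cancellative monoid with $\CP$ nuclear, and let $t$ be a covariant representation on $H$ of a product system $X$ over $P$. Then there is a net of contractions $W_i \colon H \to \wh H$ such that $W_id = (1 \otimes d)W_i$ for all $d \in \ca(t)'$, and
\[
W_i^* \, \wh t(z) \, W_i \longrightarrow t(z) \quad \text{strongly}
\]
for every $*$-polynomial $z$. In particular $t$ factors through $\TX$.
\end{theorem}

\begin{proof}
For $i = (S,\eps,\Omega)$ let $W_i$ be the operator of Proposition \ref{P:W} associated with the system of Proposition \ref{P:nu}(ii). If $d \in \ca(t)'$ then $d$ commutes with $\rho(\Z)$, and $U_a^*d = (1 \otimes d)U_a^*$. Thus $W_id = (1 \otimes d)W_i$.

The positive contractions $W_i^*W_i$ tend to $1$ strongly. Induction on the length of monomials gives $\Vert W_it(z) - \wh t(z)W_i\Vert \to 0$, and the convergence follows. Consequently $\nor{t(z)} \leq \Vert \wh t(z)\Vert \leq \nor{\la(z)}$.
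\end{proof}

\begin{theorem}\label{T:main}
Let $P$ be a finitely aligned left cancellative monoid with $\CP$ nuclear, and let $X$ be a compactly aligned product system over $P$. For a $*$-homomorphism $\pi \colon \TX \to B$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\pi|_A \colon A \to B$ is nuclear;
\item $\pi$ is nuclear.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the implication from (i) to (ii) needs a proof. Let $D$ be a unital C*-algebra, let $t$ be as in Lemma \ref{L:tensor}, and let $(W_i)$ be as in Theorem \ref{T:fock}. For $d_j \in D$, and $z_j$ in the $*$-algebra generated by $\la(X)$, we have the strong limit
\[
\sum_j t(z_j)d_j = \lim_i W_i^* \Big( \sum_j \wh t(z_j)(1 \otimes d_j) \Big) W_i.
\]
Lemma \ref{L:tensor} now gives $\Vert \sum_j \pi(z_j) \otimes d_j\Vert_{\max} \leq \Vert \sum_j z_j \otimes d_j\Vert_{\min}$. By density this holds on $\TX \odot D$, so $\pi$ is nuclear.
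\end{proof}

\begin{theorem}\label{T:quot}
Let $P$ and $X$ be as in Theorem \ref{T:main}, and let $t$ be a covariant representation of $X$. Then:
\begin{enumerate}[\upshape(i)]
\item $\ca(t)$ is nuclear if and only if $t_e \colon A \to \ca(t)$ is nuclear;
\item $\ca(t)$ is exact if and only if $t_e(A)$ is exact;
\item $\TX$ is nuclear if and only if $A$ is nuclear.
\end{enumerate}
By Lemma \ref{L:cov}, items {\upshape(i)} and {\upshape(ii)} apply to every quotient of $\TX$, and in particular to $\O(X)$.
\end{theorem}

\begin{proof}
The forward implications in (i) and (ii) are clear. By Theorem \ref{T:fock} there is a canonical surjection $\TX \to \ca(t)$. If $t_e$ is nuclear then this surjection is nuclear by Theorem \ref{T:main}, and Lemma \ref{L:onto} gives item (i).

If $A$ is exact, then Theorem \ref{T:main} applied to an inclusion $\TX \subseteq \B(K)$ shows that $\TX$ is exact, and hence so is $\ca(t)$. If only $t_e(A)$ is exact, consider the product system $Y_p = [t(X_p)] \simeq X_p \otimes_A t_e(A)$ over $t_e(A)$. The canonical maps $\L(X_p) \to \L(Y_p)$ send $\K(X_p)$ onto $\K(Y_p)$ and commute with the $\iota_p^r$, so $Y$ is compactly aligned. The inclusion of $Y$ in $\B(H)$ has the same projections $Q_p$ as $t$, so it is covariant. The previous case applied to $Y$ gives item (ii).

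One direction of item (iii) follows from item (i). For the other, compression to $X_e$ is a conditional expectation of $\TX$ onto $A$.
\end{proof}

\begin{remark}
For finitely aligned $P$, the last assertion of Theorem \ref{T:fock} characterizes nuclearity of $\CP$. Indeed, for the trivial system $X_p = D$ with $D$ unital we have $\TX = \CP \otimes_{\min} D$. On the other hand, a faithful unital representation of $\CP \otimes_{\max} D$ defines a covariant representation of $X$, by Lemma \ref{L:cov} for the system with fibres $\bC$.
\end{remark}

\begin{remark}\label{R:deg}
One may allow degenerate left actions, by requiring $X_p \otimes_A X_q \to X_{pq}$ to be unitary only for $p \neq e$. If $P$ has an invertible element other than $e$, then non-degeneracy is automatic. Otherwise we replace $X_e$ by its unitization. This preserves compact alignment, and the new Toeplitz algebra contains $\TX$ as an ideal of codimension one. In this way our results cover the non-unital systems of \cite{Kak14}.
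\end{remark}

\subsection{Exactness}

When $\CP$ is only exact, the functions $f_a$ need not lie in $\Z$, and we have to work on the Fock space itself. We need two lemmas, in which $X$ is compactly aligned. Related statements about cores, for submonoids of groups, are proved in \cite{KP26}.

\begin{lemma}\label{L:core}
If $A$ is exact, then the C*-algebra $\A$ generated by the $\la^{(p)}(\K(X_p))$, $p \in P$, is exact.
\end{lemma}

\begin{proof}
Let $\pi \colon \TX \to \B(K)$ be faithful, so that $\pi|_A$ is nuclear. Let $D$ and $t$ be as in Lemma \ref{L:tensor}. Fix a finite set $S \subseteq P$ and put $\Y = \{pP \mid p \in S\}$. Choose $L$ with $N_L = \emptyset$, and let $f_l$ be the characteristic function of $\kappa_L^{-1}(l)$. Then $W\zeta = (U_l^*\rho(f_l)\zeta)_{l \in L}$ defines an isometry with $Wd = (1 \otimes d)W$ for $d \in D$.

We claim that $Wt^{(p)}(k) = \wh t^{(p)}(k)W$ for $p \in S$ and $k \in \K(X_p)$. By \eqref{eq:rho} the operator $t^{(p)}(k)$ commutes with $\rho(\Z)$. If $l \in pP$ then $U_l^*t^{(p)}(k) = (\iota_p^l(k) \otimes 1)U_l^*$, so the two sides agree at $l$. If $l \notin pP$ then $f_l$ vanishes on $pP$, so both sides are zero at $l$.

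Thus $\sum_j t(z_j)d_j = W^*\big(\sum_j \wh t(z_j)(1 \otimes d_j)\big)W$ whenever the $z_j$ are polynomials in these $\la^{(p)}(k)$. Since $S$ is arbitrary, Lemma \ref{L:tensor} shows that $\pi|_\A$ is nuclear.
\end{proof}

\begin{lemma}\label{L:word}
For every word $w$ there is a finite set $R$ such that $\dom h_w = RP$ and $w|_{X_r} \colon X_r \to X_{h_w(r)}$ is compact for all $r \in R$.
\end{lemma}

\begin{proof}
By Cohen's factorization theorem we may assume that $w$ begins with an element of $A$. For $w \in A$ take $R = \{e\}$. Suppose that $R'$ works for $w'$, and let $\xi \in X_s$. Then $sR'$ works for $w'\la(\xi)^*$.

For $w = w'\la(\xi)$, let $R$ consist of the $r$ such that $sr$ lies in the finite set given by compact alignment for a pair $(r',s)$ with $r' \in R'$. Then $RP = s^{-1}(R'P) = \dom h_w$. For such $r$ and $r'$, factor $w'|_{X_{r'}} = w''k'$ and $\xi = k\xi'$, with $w''$ adjointable, $k' \in \K(X_{r'})$ and $k \in \K(X_s)$. By \eqref{eq:word} we have
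\[
w|_{X_r} = (w'' \otimes 1)\, \iota_{r'}^{sr}(k')\,\iota_s^{sr}(k) \, \la(\xi')|_{X_r},
\]
and the product of the two middle factors is compact.
\end{proof}

\begin{theorem}\label{T:exact}
Let $P$ be a finitely aligned cancellative monoid with $\CP$ exact, and let $X$ be a compactly aligned product system over $P$. Then the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $A$ is exact;
\item $\TX$ is exact;
\item $\O(X)$ is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to deduce item (ii) from item (i). For a finite set $F \subseteq P$ let $\M_F \subseteq \L(\bigoplus_{a \in F} X_a)$ be the closed span of the operators $w|_{X_b} \colon X_b \to X_a$, extended by zero, where $a,b \in F$ and $w$ is a word with $h_w(b) = a$. It is a C*-algebra, and compression defines a completely positive contraction $\phi_F \colon \TX \to \M_F$.

\medskip
\noindent\textbf{Claim.} The C*-algebra $\M_F$ is exact.

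\smallskip
\noindent\textbf{Proof of the Claim.} Let $\Pi_a$ be the projection onto $X_a$. Suppose that $h_w(a) = a$, and write $a = rs$ with $r$ in the set $R$ of Lemma \ref{L:word}. Right cancellation gives $h_w(r) = r$. Hence $k = w|_{X_r}$ belongs to $\K(X_r)$, and $w|_{X_a} = \la^{(r)}(k)|_{X_a}$. So $\Pi_a\M_F\Pi_a$ is a subalgebra of the quotient $\A|_{X_a}$ of $\A$, and it is exact by Lemma \ref{L:core}.

Represent $\L(\bigoplus_{a \in F} X_a)$ faithfully and unitally on a space $K$, and let $x \in \M_F \odot D$. In $\B(K) \otimes_{\max} D$ we have
\[
x^*x \leq |F| \sum_{a \in F} (\Pi_a \otimes 1)x^*x(\Pi_a \otimes 1).
\]
The summands are orthogonal. By exactness of the corners, the norm of each is equal to its minimal norm. Hence $\nor x_{\max}^2 \leq |F| \nor x_{\min}^2$. Thus the inclusion $\M_F \subseteq \B(K)$ is nuclear, which proves the claim.

\medskip
Now let $t$ be the faithful representation of $\TX$ on $H = \F X \otimes_A H_0$, for a faithful non-degenerate representation of $A$ on $H_0$. For $f \in \ell^\infty(P)$ let $\rho(f)$ act as the scalar $f(q)$ on $X_q \otimes_A H_0$. Then \eqref{eq:rho} holds. Propositions \ref{P:nu}(i) and \ref{P:W} give a net of isometries $W_i$, with range in $\bigoplus_{a \in F_i} X_a \otimes_A H$ for finite sets $F_i$, such that
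\[
W_i^*(\phi_{F_i}(z) \otimes 1)W_i = W_i^*\,\wh t(z)\,W_i \longrightarrow t(z) \quad \text{in norm}
\]
for all $z \in \TX$. Each map on the left factors through the exact algebra $\M_{F_i}$, so it is nuclear as a map into $\B(H)$. Therefore $t$ is nuclear and $\TX$ is exact.
\end{proof}

\section{Necessity of the hypotheses}

\subsection{Test systems}

The following lemma will allow us to treat $\TX$ and $\O(X)$ together.

\begin{lemma}\label{L:source}
Let $I$ be an ideal of $A$ such that $IX_q = 0$ for all non-invertible $q$, and $IX_qI = 0$ for all $q \neq e$. Then every ideal $J$ of $\TX$ with $J \cap A = 0$ annihilates $[(\F X)I]$.
\end{lemma}

\begin{proof}
Let $x,x' \in I$ and let $w$ be a word. The operator $\la(x)$ is supported on the fibres over invertible elements, and these lie in $\dom h_w$ if and only if $e$ does. So $w\la(x) = 0$ if $e \notin \dom h_w$. Otherwise \eqref{eq:word} gives $w\la(x) = \la(\eta)$, where $\eta = w(x) \in [X_{h_w(e)}I]$. Then $\la(x')w\la(x) = \la(x'\eta)$ belongs to $I$ if $h_w(e) = e$, and is zero if not. Thus $I\,\TX\,I \subseteq I$.

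For $z \in J$, $\xi \in X_p$ and $\xi' \in X_q$ we get $\la(\xi'x')^*z\la(\xi x) \in J \cap A = 0$. Compressing to $X_e$ gives $\sca{\xi'x', z(\xi x)} = 0$. Since $z(\xi x) \in [(\F X)I]$, it follows that $z(\xi x) = 0$.
\end{proof}

\begin{proposition}\label{P:test1}
Let $X$ come from the unital C*-dynamical system $\al_s(f) = f^s$ on $A = c_0(P) + \bC 1$. If $\O(X)$ is nuclear (resp.\ exact), then so is $\CP$.
\end{proposition}

\begin{proof}
The ideal $I = \bC 1_{\{e\}}$ satisfies the hypotheses of Lemma \ref{L:source}. Indeed $\al_q(1_{\{e\}})$ equals $1_{\{q^{-1}\}}$ if $q$ is invertible, and is zero otherwise. On $[(\F X)I] \simeq \ell^2(P)$ the unit of $X_s$ acts as $v_s$, and $A$ acts by multiplication. So $\O(X)$ maps onto $\CP + \K(\ell^2(P))$. This settles exactness. For nuclearity, note that $\CP$ is an extension of $(\CP + \K(\ell^2(P)))/\K(\ell^2(P))$ by an algebra of compact operators.
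\end{proof}

Recall that the full group C*-algebra $\ca(\bF_2)$ is residually finite-dimensional \cite{Cho80} and is not exact \cite{Was76}. It is also the obstruction in the example over $\bZ_+^2$ of \cite{KP26}.

\begin{proposition}\label{P:test2}
Let $a,b \in P$ be such that neither divides the other and $y = aP \cap bP$ is not empty.
\begin{enumerate}[\upshape(i)]
\item There is a product system $X$ over $P$ with type I coefficient algebra such that $\O(X)$ is not exact.
\item If $P$ is countable and $y$ is not finitely generated, then $X$ can be chosen proper, with separable coefficient algebra. If in addition $P$ is cancellative, then it can be chosen to come from a unital C*-dynamical system.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose points $c_n \in y$ and representations $\pi_n$ of $\ca(\bF_2)$ on spaces $H_n$, such that $\bigoplus_n \pi_n$ is faithful and
\[
\Lambda_q := \{n \mid c_n \in qP\} \quad \text{is finite for every } q \in y.
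\]
For item (i) take a single point and a single faithful representation. For item (ii) enumerate $y = \{p_1,p_2,\dots\}$, pick $c_n \in y \setminus \{p_1,\dots,p_n\}P$ for $n \geq 1$, and take the $H_n$ finite-dimensional.

Let $B_q = \prod_{n \in \Lambda_q} \B(H_n)$, which is zero if $\Lambda_q$ is empty. Let $u_q,u_q' \in B_q$ be the images of the two free generators, and define
\[
A_q = \begin{cases}
\bigoplus_{n \in \Lambda_q} \K(H_n) & \text{if } q \in y,\\
\ca(u_q) & \text{if } q \in aP \setminus y,\\
\ca(u_q') & \text{if } q \in bP \setminus y,\\
\bC 1_{B_q} & \text{otherwise}.
\end{cases}
\]
For $r \in qP$ the coordinate projection $B_q \to B_r$ restricts to a non-degenerate $*$-homomorphism $\phi_{r,q} \colon A_q \to M(A_r)$, and these maps are compatible with composition. In item (ii) they take values in $A_r$. The $c_0$-sum $A = \bigoplus_q A_q$ is of type I, and it is separable in item (ii).

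Let $X_s = \bigoplus_{p \in P} X_{s,p}$, where $X_{s,p}$ is a copy of the right Hilbert $A$-module $A_{ps}$. An element $(x_q)_q \in A$ acts on the left of $X_{s,p}$ by $\phi_{ps,p}(x_p)$. For $x \in X_{s,p}$ and $x' \in X_{s',p'}$ set
\[
x \cdot x' = \phi_{pss',ps}(x)x' \in X_{ss',p} \quad \text{if } p' = ps, \qquad x \cdot x' = 0 \quad \text{otherwise}.
\]
This multiplication is associative and preserves inner products. It has dense span by non-degeneracy of the $\phi_{r,q}$. So $X$ is a product system, and it is proper in item (ii).

Since $a,b \notin y$, the algebras $A_a$ and $A_b$ are unital. Let $\xi_a \in X_{a,e}$ and $\xi_b \in X_{b,e}$ be their units, and put
\[
z = \la(\xi_a)\la(u_a)\la(\xi_a)^*, \qquad z' = \la(\xi_b)\la(u_b')\la(\xi_b)^*.
\]
For $q \in y$ the submodule $X_{q,e} = A_q$ reduces $z$ and $z'$, and they act on it by left multiplication by $u_q$ and $u_q'$.

Let $I_n$ be the summand $\K(H_n)$ of $A_{c_n}$. If $I_nX_q \neq 0$ then $c_nq$ divides $c_n$, so $q$ is invertible. If $I_nX_qI_n \neq 0$ then $c_nq = c_n$, so $q = e$. By Lemma \ref{L:source} the action of $\TX$ on $[(\F X)I_n]$ factors through $\O(X)$. This module contains $[X_{c_n,e}I_n] = \K(H_n)$, on which $z$ and $z'$ act as the images of the free generators under $\pi_n$. Hence the image of $\ca(z,z')$ in $\O(X)$ maps onto $\ca(\bF_2)$, and $\O(X)$ is not exact.

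Finally suppose in item (ii) that $P$ is cancellative. Then $p \mapsto ps$ is injective, so the maps $\phi_{ps,p} \colon A_p \to A_{ps}$ define a $*$-endomorphism $\al_s$ of $A$. Extend it unitally to the unitization of $A$. The last two paragraphs apply to the product system of $\al$, with $\xi_a$ and $\xi_b$ the units of $X_a$ and $X_b$, and with $A_q \subseteq X_q$ in place of $X_{q,e}$.
\end{proof}

\subsection{The characterizations}

\begin{theorem}\label{T:char}
Let $P$ be a countable left cancellative monoid. Then the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $P$ is finitely aligned and $\CP$ is nuclear;
\item $\TX$ is nuclear for every proper product system $X$ over $P$ with nuclear coefficient algebra;
\item $\O(X)$ is nuclear for every proper product system $X$ over $P$ with separable type I coefficient algebra.
\end{enumerate}
If $P$ is cancellative, then the same is true with ``exact'' in place of ``nuclear'' throughout. Moreover, in that case items {\upshape(ii)} and {\upshape(iii)} of both versions may be restricted to unital C*-dynamical systems.
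\end{theorem}

\begin{proof}
Item (i) implies item (ii) by Theorems \ref{T:quot} and \ref{T:exact}. Item (ii) implies item (iii) because $\O(X)$ is a quotient of $\TX$. Assume item (iii). Proposition \ref{P:test1} shows that $\CP$ is nuclear (resp.\ exact). If some $aP \cap bP$ were not finitely generated, then it would be non-empty and neither of $a,b$ would divide the other. This is ruled out by Proposition \ref{P:test2}(ii).
\end{proof}

\begin{theorem}\label{T:all}
Let $P$ be a left cancellative monoid. Then the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item any two principal right ideals of $P$ are nested or disjoint, and $\CP$ is nuclear;
\item $\TX$ is nuclear for every product system $X$ over $P$ with nuclear coefficient algebra;
\item $\O(X)$ is nuclear for every product system $X$ over $P$ with type I coefficient algebra.
\end{enumerate}
If $P$ is cancellative, then the same is true with ``exact'' in place of ``nuclear'' throughout.
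\end{theorem}

\begin{proof}
Under item (i) every product system is compactly aligned, with $R$ one of $\emptyset$, $\{p\}$ and $\{q\}$. Now argue as in Theorem \ref{T:char}, using Proposition \ref{P:test2}(i).
\end{proof}

\subsection{Applications}

\begin{example}
A submonoid $P$ of an abelian group has nuclear $\CP$ \cite[Theorem 5.6.44]{CELY17}. If $P$ is finitely generated, then all its ideals are finitely generated by Dickson's lemma. So Theorem \ref{T:quot} applies to every finitely generated cancellative abelian monoid, whereas such a monoid is strongly finitely aligned only if it is right LCM. The theorem also applies to the right LCM monoid of Dor-On and Li \cite{DL26}, which has a nuclear C*-algebra but embeds in no amenable group.
\end{example}

\begin{example}
Let $P = \{(0,0)\} \cup \{(m,n) \in \bZ_+^2 \mid n \geq 1\}$. The ideal
\[
((0,1) + P) \cap ((1,1) + P) = \{(m,n) \mid m \geq 1,\ n \geq 2\}
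\]
has the infinitely many minimal elements $(m,2)$, $m \geq 1$. Hence there is a unital action of this submonoid of $\bZ_+^2$ on a separable type I C*-algebra for which neither $\TX$ nor $\O(X)$ is exact.
\end{example}

We close by showing that right cancellation cannot be removed from Theorem \ref{T:exact}.

\begin{example}\label{E:left}
Let $P = \bZ_+ \times \bF_2$ with the product
\[
(n,g)(m,g') = \begin{cases} (n,gg') & \text{if } m = 0,\\ (n+m,g') & \text{if } m > 0. \end{cases}
\]
This is a left cancellative monoid whose principal right ideals form a chain, so every product system over it is compactly aligned. It is generated by $(1,e)$ and the elements $(0,g)$. On $\ell^2(\bZ_+) \otimes \ell^2(\bF_2)$ the first acts as the unilateral shift tensored with $1$, and $(0,g)$ acts as $e_{00} \otimes \la_g + (1 - e_{00}) \otimes 1$. Thus $\CP$ lies in the minimal tensor product of the classical Toeplitz algebra with $\ca_\la(\bF_2)$, and it is exact.

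Let $\pi$ be a faithful unital representation of $\ca(\bF_2)$ on $K$. Put $A = \bC$ and $X_{(n,g)} = K^{\otimes n}$. For $\xi \in X_{(n,g)}$ and $\eta \in X_{(m,g')}$, let $\xi\eta$ be the scalar multiple of $\xi$ by $\eta$ if $m = 0$, and let
\[
\xi\eta = \xi \otimes (\pi(g) \otimes 1^{\otimes(m-1)})\eta \quad \text{if } m > 0.
\]
This is a product system. The unitaries $\la(1)$, $1 \in X_{(0,g)}$, leave $X_{(1,e)} = K$ invariant and act on it as $\pi(g)$. So a subalgebra of $\TX$ maps onto $\ca(\bF_2)$, and $\TX$ is not exact.
\end{example}

\end{document}
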